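# Two finalists and a default: short proofs for incentive-compatible selection in forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichenko, Dean and Tennenholtz proved three theorems on selecting a vertex of large progeny in a forest, subject to incentive compatibility. Quality $1/\ln16$ is attainable by a mechanism that is fair in the limit, quality $1/3$ is attainable by an exact mechanism, and no exact fair mechanism has positive quality. We give short, self-contained proofs of all three. The positive results both follow from one lemma: after progenies are rounded to a geometric scale, a simple rule leaves at most two finalists, one of them on the top level. The new proofs also raise $1/3$ to $1/\ln 16$ and extend the impossibility to mechanisms that are fair in the limit.

## 1. Introduction

### Definitions

We use the model of [1]. A *forest* $F$ is an acyclic digraph on $\{1,\dots,n\}$ with all out-degrees at most one. A *root* is a vertex with no out-edge. Let $T(x)$ be the set of vertices with a path to $x$, including $x$. The *progeny* of $x$ is $P(x)=|T(x)|$, and $P^*=P^*(F)$ is the largest progeny. We write $F_x$ for $F$ with the out-edge of $x$ (if any) removed, $F_{xy}$ for $(F_x)_y$, and so on. A *$j$-star* is a centre with $j-1$ leaves pointing to it.

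A *mechanism* assigns to each forest probabilities $M(x;F)\ge0$ with $\sum_xM(x;F)\le1$. It is:

* *incentive-compatible (IC)* if $M(x;F)=M(x;F_x)$ always, so that the probability of $x$ does not depend on its out-edge;
* *exact* if $\sum_xM(x;F)=1$ always;
* *fair* if all probabilities are positive and, for roots $x,y$, the ratio $M(x;F)/M(y;F)$ is a function $\rho_n(P(x),P(y))$ of their progenies that is at least $1$ when $P(x)>P(y)$;
* *fair in the limit* if it is a pointwise limit of fair mechanisms.

Put
$$Q_n(M)=\min_F\ \frac1{P^*(F)}\sum_xM(x;F)\,P(x),$$
the minimum being over forests on $n$ vertices. The *quality* of $M$ in [1] is $\lim_n Q_n(M)$.

### Previous results

Babichenko, Dean and Tennenholtz [1] proved the following.

* **(A)** There is an IC mechanism $\mathcal M_f$, fair in the limit, of quality at least $1/\ln16\approx0.36$.
* **(B)** There is an exact IC mechanism $\mathcal M_b$ of quality at least $1/3$.
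* **(C)** Every exact, fair, IC mechanism has quality $0$.

They also bounded the quality of every IC mechanism by $4/5$. That proof is already short and we do not revisit it.

I know of no later improvement or simplification of (A)–(C) in this model. Zhang, Zhang and Zhao [2] obtain $1/2$, and Zhao, Zhang and Zhao [3] obtain $1/(1+\ln2)$, under the weaker requirement that *hiding* edges is unprofitable. Their mechanisms are not IC in the present sense. For example, join the centres of stars of sizes $3,2,2$ in a directed path, in that order. In both mechanisms the middle centre gets strictly more with its out-edge than without it.

### Results

**Theorem 1.** There is an IC mechanism $M$, fair in the limit, with $Q_n(M)\ge1/\ln16$ for every $n$.

**Theorem 2.** There is an exact IC mechanism $M^+$ with $Q_n(M^+)\ge1/\ln16$ for every $n$.

**Theorem 3.** If an exact IC mechanism $M$ is fair, or even fair in the limit, then $Q_n(M)\to0$.

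Theorem 1 is (A), with a new proof. Theorem 2 strengthens (B), using a different mechanism. Theorem 3 strengthens (C) so that it covers the notion of fairness achieved in (A). The proofs use no external results. Section 6 compares them with the originals and credits the ideas they borrow.

## 2. The two-finalist lemma

Fix a shift $\theta\in[0,1)$ and distinct tie-breakers $\eta_1,\dots,\eta_n\in(0,1)$. The *level* and *score* of a vertex are
$$\ell(x)=\lfloor\theta+\log_2P(x)\rfloor,\qquad \sigma(x)=P(x)+\eta_x .$$
Let $L=\lfloor\theta+\log_2P^*\rfloor$ be the top level. Let $s(x)$ be the highest score in the forest $F-T(x)$, with progenies computed in that forest, and put $s(x)=0$ if it is empty.

> A vertex $x$ is a **leader** if $\sigma(x)>s(x)$. A leader $x$ is a **finalist** if no other vertex $y\in T(x)$ on the same level has $\sigma(y)>s(x)$.

The definition refers only to the subtree $T(x)$ and the forest $F-T(x)$. So *whether $x$ is a finalist does not depend on the out-edge of $x$.* Since the tie-breakers lie in $(0,1)$,
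$$\text{if $x$ is a leader, every tree of $F-T(x)$ has at most $P(x)$ vertices.}\tag{1}$$

**Lemma.** There are at most two finalists, and exactly one finalist is on level $L$.

*Proof.* *Only levels $L$ and $L-1$ contain finalists.* Deleting $T(x)$ leaves at least $P^*-P(x)$ vertices of a largest tree, and they remain connected. By (1), a leader has $P(x)\ge P^*/2$.

*Each level contains at most one.* Suppose $x\neq y$ are finalists on the same level. If $T(x)$ and $T(y)$ are disjoint, then
$$\sigma(x)>s(x)\ge\sigma(y)>s(y)\ge\sigma(x),$$
which is absurd. So, say, $y\in T(x)$. Then $F-T(x)$ is a subforest of $F-T(y)$, so $\sigma(y)>s(y)\ge s(x)$. Hence $x$ is not a finalist, a contradiction.

*Level $L$ contains one.* The vertex of highest score is a leader on level $L$. Let $x$ be a leader on level $L$ of least progeny. If $x$ is not a finalist, some $y\in T(x)\setminus\{x\}$ on level $L$ has $\sigma(y)>s(x)$. The forest $F-T(y)$ consists of the rest of the tree containing $y$, together with the other trees of $F$. The former has at most $P^*-P(y)<P(y)$ vertices, because $y$ is on level $L$. In the latter, all scores are at most $s(x)<\sigma(y)$. So $y$ is a leader, contradicting the choice of $x$. ∎

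Call the finalist on level $L$ the *champion*.

## 3. Proof of Theorem 1

Draw $\theta,\eta_1,\dots,\eta_n$ independently and uniformly from $(0,1)$.

> **Mechanism $M$.** Give each finalist probability $1/2$.

By the lemma the probabilities sum to at most one. The mechanism is IC because being a finalist does not depend on one's own out-edge.

**Quality.** The champion has progeny at least $2^{L-\theta}=2^{-U}P^*$, where $U$ is the fractional part of $\theta+\log_2P^*$. Since $U$ is uniform on $[0,1)$,
$$\tfrac12\,\mathbb E\,[P(\text{champion})]\ \ge\ \frac{P^*}{2}\int_0^12^{-u}\,du\ =\ \frac{P^*}{\ln16}.\tag{2}$$

**Fairness in the limit.** A root of progeny less than $P^*$ is never a leader, so it gets probability $0$. All roots of progeny $P^*$ get the same positive probability $\lambda(F)$:

* If there is just one, it is a leader, and with positive probability it is alone on its level.
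* If there are $k\ge2$, each is a leader with probability $1/k$. A leader $x$ among them is a finalist, since the other scores in $T(x)$ are below $P^*<s(x)$.

For $0<\varepsilon<1$ define
$$M_\varepsilon(x;F)=\frac{\lambda(F_x)\,\varepsilon^{\,P^*(F_x)-P(x)}}{1+n\varepsilon}>0 .$$
If $P(x)=P^*(F_x)$, the numerator equals $M(x;F_x)=M(x;F)$. Otherwise $M(x;F)=0$ and the numerator is at most $\varepsilon$. So $M_\varepsilon$ has total probability at most one, and $M_\varepsilon\to M$ as $\varepsilon\to0$. For roots $x,y$ we have $M_\varepsilon(x;F)/M_\varepsilon(y;F)=\varepsilon^{P(y)-P(x)}$, so $M_\varepsilon$ is fair. ∎

## 4. Proof of Theorem 2

Fix any vertex $v$ in advance.

> **Mechanism $M^+$.** Run $M$ on $F_v$. If it selects nobody, select $v$.

This is exact. It is IC because the edge of $v$ is ignored and every $x\ne v$ gets $M(x;F_v)=M(x;F_{vx})$.

Take a largest tree of $F$. Removing the edge of $v$ splits it into pieces of sizes $p\ge p'$ with $p+p'=P^*(F)$, where $p'=0$ if the tree is unaffected.

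We claim that *every vertex that $M^+$ can select has progeny at least $p'$.* Assume $p'>0$. The claim holds for $v$, which is the root of one piece. It holds for each finalist $x$ of $F_v$ by (1), because at least one piece does not contain $x$.

Given $\theta$ and $\eta$, half of the probability goes to the champion of $F_v$, and the other half goes to a vertex of progeny at least $p'$. Progenies in $F$ are at least those in $F_v$, and $P^*(F_v)\ge p$. By (2), the expected progeny is at least
$$\frac{p}{\ln16}+\frac{p'}2\ \ge\ \frac{p+p'}{\ln16}\ =\ \frac{P^*(F)}{\ln16}.\qquad∎$$

## 5. Proof of Theorem 3

First let $M$ be exact, IC and fair. Suppose $Q_n(M)\ge q>0$ for infinitely many $n$, and let $n\to\infty$ through these values.

Roots of equal progeny get equal probability, since their ratio equals its own reciprocal. Put $f_n(j)=\rho_n(j,1)$, so $f_n(1)=1$. In any forest with an isolated vertex, the probabilities of the roots are proportional to $f_n(P(\cdot))$. In particular, $f_n(j)\le f_n(j+1)$ for fixed $j$ and large $n$. All forests below are padded to $n$ vertices with isolated vertices.

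**Step 1: two consecutive jumps.** Fix an integer $K\ge2/q$. For fixed $j$, consider one $Kj$-star together with $\lfloor n/(2j)\rfloor$ $j$-stars. The vertices other than the large centre contribute at most $1/K\le q/2$ to the normalized expected progeny. So the large centre gets probability at least $q/2$. The $j$-star centres get equal probabilities, hence $O(1/n)$ each. Therefore
$$f_n(j)/f_n(Kj)=O(1/n).\tag{3}$$

Pass to a diagonal subsequence along which $f_n(j)/f_n(j+1)$ converges for every $j$. Call $j$ a *jump* if the limit is $0$. By (3), every interval $[j,Kj)$ contains a jump. Choose consecutive jumps $a<b$ with $a\ge K^2$. Then
$$\frac{f_n(a)}{f_n(b)}\to0,\qquad \frac{f_n(a+1)}{f_n(b)}\to\gamma>0,\qquad \frac{f_n(b)}{f_n(b+1)}\to0 .\tag{4}$$
Applying (3) with $j=1$ and $j=K$ also gives $1/f_n(b)=O(n^{-2})$.

**Step 2: an overallocated forest.** Let $F$ consist of stars of sizes $b,b,1,a$ with respective centres $x,y,z,w$, joined as
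$$x\to y\to z\to w .$$
Remove any subset of these three edges, and consider a vertex of progeny $1$. Removing its out-edge isolates it and leaves some root of progeny at least $b$. By IC, its probability is at most $1/f_n(b)$. So all vertices of progeny $1$ together get $o(1)$, and by exactness $x,y,z,w$ share $1-o(1)$.

The following estimates use (4) and hold up to additive $o(1)$.

*In $F_z$, vertex $z$ gets at least $1/2$.*

* In $F_{xyz}$ the roots $x,y,z,w$ have progenies $b,b,1,a$, so $x$ gets $1/2$. By IC, $x$ gets $1/2$ in $F_{yz}$. Hence $y$ gets at most $1/2$ in $F_{yz}$, and by IC also in $F_z$.
* In $F_{xz}$ the roots $x,z$ have progenies $b,b+1$. So $x$ gets $0$ there, and by IC also in $F_z$.
* In $F_z$ the roots $w,z$ have progenies $a,2b+1$, so $w$ gets $0$.

*In $F_y$, vertex $y$ gets at least $1-1/(2+\gamma)$.*

* In $F_{xy}$ the roots $x,y,w$ have progenies $b,b,a+1$. So $x$ gets at most $1/(2+\gamma)$ there, and by IC also in $F_y$.
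* In $F_y$ the roots $w,y$ have progenies $a+1\le b$ and $2b\ge b+1$, so $w$ gets $0$. Vertex $z$ has progeny $1$, so it gets $0$ too.

By IC,
$$M(z;F)+M(y;F)\ \ge\ \frac32-\frac1{2+\gamma}-o(1).$$
Since $\gamma>0$, this exceeds $1$ for large $n$, a contradiction.

**Fairness in the limit.** Suppose $M$ is only fair in the limit. For each $n$, choose a fair mechanism within $n^{-3}$ of $M$ at each of the finitely many pairs $(x,F)$. It satisfies IC up to $2n^{-3}$ per vertex and exactness up to $n^{-2}$, and its $Q_n$ is at least $Q_n(M)-n^{-2}$. Apply the argument above to these mechanisms, with $q/2$ in place of $q$. The errors are $o(1)$ even when summed over all vertices, so the same contradiction follows. ∎

## 6. Comparison and credit

**Theorem 1.** The leaders are the set $A$ of [1], and $M_\varepsilon$ is a normalized form of the perturbation used there. Randomly shifting a geometric scale is a standard device in online and approximation algorithms.

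The proof in [1, §3.1] characterizes $A$, computes the probabilities along it, and treats its lowest vertex by cases. It then compares a sum of logarithms with an integral and minimizes the result. The analysis in [3] uses a similar sum. Here the lemma and line (2) replace these steps.

In fact we have reproved (A) for the same mechanism. Let $r$ be the root of highest score, let $y$ be its highest-scoring child, and put $c=P(y)$. The IC mechanism $\mathcal M_f$ gives $r$ probability $1/2$ if $r$ is the only leader, and $\frac12\log_2(P(r)/c)$ otherwise. It gives other roots $0$. With $\eta$ fixed to break ties lexicographically, $M$ agrees:

* If $r$ has no child, or $\sigma(y)<s(r)$, or $c<P(r)/2$, then $r$ is the only leader and is always a finalist.
* If $c=P(r)/2$, then $r$ is always a finalist, and both formulas give $1/2$.
* Otherwise $y$ is a leader, and $r$ is a finalist exactly when $\ell(y)<\ell(r)$. This has probability $\log_2(P(r)/c)$.

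An IC mechanism is determined by its values on roots, so $M$ is $\mathcal M_f$ with random tie-breaking. Randomizing the ties gives equal roots equal probability, as fairness requires.

**Theorem 2.** The default vertex is due to Holzman and Moulin [4]. Cembrano, Fischer and Klimm [5] use it to make an inexact mechanism exact. The new observation is that here it costs nothing in the guarantee, although deleting one edge can halve $P^*$.

This replaces the interval-sharing construction of [1, §3.2] and the appendix proving that its probabilities are nonnegative. We do not reanalyse $\mathcal M_b$ itself. That mechanism has a further property, not part of (B): it never selects a vertex of progeny below $P^*/3$. Our guarantee is in expectation, as in the definition of quality.

**Theorem 3.** The growth estimate (3) and the idea of a chain of four stars come from [1, §4], where the sizes are $b,b,a,a$. The new step is to use sizes $b,b,1,a$ at two consecutive jumps. This removes the reduction to function-generated mechanisms, the rational-function estimates, and the doubly exponential recursion used there to choose the sizes.
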